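# A short proof of equivariant T-duality over a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider proved that the two sides of a T-duality triple over a point, equivariant for a finite group $\Gamma$, have isomorphic twisted equivariant K-theory. We give a short proof. Both twists are described by one constant 2-cocycle on an extension of $\Gamma$ by the lattice. One side is then a stabilised twisted group algebra, and the other is a full corner of its crossed product by $\mathbb R^n$. The same argument gives Schneider's exact sequences for triples of any order, and his Morita equivalence for locally compact abelian groups.

## 1. The theorem

Let $G=\mathbb R^n$, $N=\mathbb Z^n$, $T=G/N$ and $\hat T=\hat G/N^\perp=\hat N$. All Pontryagin pairings are written $\langle\ ,\ \rangle$. Let $H$ be a separable Hilbert space and $\mathcal K=\mathcal K(H)$. The group $U(H)$ has the strong topology, and $PU(H)=\operatorname{Aut}\mathcal K$. A *lift* of a $PU(H)$-valued map always means a continuous $U(H)$-valued lift. Functions on $T$ are also regarded as periodic functions on $G$.

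Let $\Gamma$ be a finite group. A *topological triple* [S, §11] consists of a $T$-torsor $E$, a $\hat T$-torsor $\hat E$, trivialisable $PU(H)$-bundles $P\to E$ and $\hat P\to\hat E$, and an isomorphism $\kappa:E\times\hat P\to P\times\hat E$, all $\Gamma$-equivariant.

Choose trivialisations. Then $a\in\Gamma$ acts by $az=z+\chi(a)$ on $T$ and by $ay=y+\hat\chi(a)$ on $\hat T$, for homomorphisms $\chi,\hat\chi$. The remaining data are continuous $PU(H)$-valued maps $\lambda_a,\hat\lambda_a,\kappa$ on $T,\hat T,T\times\hat T$ with

$$
\begin{gathered}
\lambda_{ab}(z)=\lambda_a(bz)\lambda_b(z),\qquad
\hat\lambda_{ab}(y)=\hat\lambda_a(by)\hat\lambda_b(y),\\
\lambda_a(z)\,\kappa(z,y)=\kappa(az,ay)\,\hat\lambda_a(y).
\end{gathered}\tag{1}
$$

The triple has *order* $L\in\mathbb Z$ if the circle bundle $\kappa^*U(H)$ is the $L$-th power of the Poincaré bundle, up to bundles pulled back from the two factors. The Poincaré bundle is the quotient of $G\times\hat T\times U(1)$ by $(x+m,y,t)\sim(x,y,\langle y,m\rangle t)$, $m\in N$. It is trivial on both axes. So the change of trivialisations that replaces $\kappa$ by $\kappa(z,0)^{-1}\kappa(z,y)\kappa(0,y)^{-1}$ removes the pulled-back bundles. After this change, order $L$ says exactly that $\kappa$ has a lift $k:G\times\hat T\to U(H)$ with

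$$
k(x+m,y)=\langle y,m\rangle^L\,k(x,y)\qquad(m\in N).\tag{2}
$$

Let $\Gamma$ act on $C(T,\mathcal K)$ by $(\alpha_af)(az)=\lambda_a(z)[f(z)]$. Define $\hat\alpha$ on $C(\hat T,\mathcal K)$ in the same way, and put

$$
B=C(T,\mathcal K)\rtimes_\alpha\Gamma,\qquad \hat B=C(\hat T,\mathcal K)\rtimes_{\hat\alpha}\Gamma .
$$

By definition, $K^i_{\Gamma,P}(E)=K_i(B)$ and $K^i_{\Gamma,\hat P}(\hat E)=K_i(\hat B)$.

**Theorem.**

**(a)** *If $L=1$, then $\hat G$ acts on $\hat B$ so that $B$ is isomorphic to a full corner of $\hat B\rtimes\hat G$. Consequently*

$$
K^i_{\Gamma,P}(E)\cong K^{i+n}_{\Gamma,\hat P}(\hat E).
$$

**(b)** *For any $L$ there is a $U(1)$-valued 2-cocycle $\psi_{a,b}(y)$, for the action of $\Gamma$ on $\hat T$ by $L\hat\chi$, with the following properties. The algebra $\hat B$ is the twisted crossed product of $C(\hat T,\mathcal K)$ by $\Gamma$ defined by $\hat\chi$ and $\psi_{a,b}(Ly)$. Let $S$ be the one defined by $L\hat\chi$ and $\psi_{a,b}(y)$. Let $\hat L^*:S\to\hat B$ be pull-back along $y\mapsto Ly$, with mapping cone $C(\hat L^*)$. Then there is a six-term exact sequence*

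$$
\cdots\to K_i(C(\hat L^*))\to K^{i+n}_{\Gamma,P}(E)\to K^i_{\Gamma,\hat P}(\hat E)\to K_{i+1}(C(\hat L^*))\to\cdots .
$$

*Both statements also hold with the two sides interchanged.*

### Previous results

The isomorphism in (a) and the sequences in (b) are the main result of Schneider [S, §15]. His proof classifies "dynamical triples" by the cohomology of a double complex and constructs a duality on that cohomology. It identifies this duality with crossed-product duality, using an explicit isomorphism from his thesis. It then classifies topological triples, matches the two classifications, and applies Connes' Thom isomorphism. The use of that isomorphism in T-duality goes back to [RR, MR].

Dove and Schick [DS] prove that the pull-push transformation is an isomorphism for $n=1$ and $L=1$, for all compact Lie groups and over all finite equivariant CW-complexes. They proceed through cyclic and finite groups and leave $n>1$ open. Gomi, Kubota and Thiang [GKT] prove a crystallographic T-duality using the Baum–Connes isomorphism. Their starting point is a group with a twist, rather than a triple. I know of no proof of the theorem for all $n$ other than Schneider's.

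### What is new

The contribution is the proof. Lemma 1 extracts a single constant cocycle directly from $\kappa$, and both algebras are then read off from it. This replaces both classifications, the duality of dynamical triples and the comparisons between them. The classifications in [S] are neither used nor reproved. The proof also puts the action on the given algebra $\hat B$, with no stabilisation, and gives a formula for the corner embedding.

Several ideas are borrowed, though their proofs are included. The averaging in Lemma 1 is the idea of [S, Lemma 15.1]. Extending the finite group by the lattice is standard in crystallographic T-duality [GKT]. Formula (6) is an exterior equivalence in the sense of [PR], and Lemma 3 is an instance of Green's imprimitivity theorem [G].

Beyond basic facts about crossed products and K-theory, we use two results. Schneider's proof also relies on Morita invariance and on the Thom isomorphism.

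* **Morita invariance** [B]. If $D$ is a separable C\*-algebra and $p\in M(D)$ is a full projection, then $pDp\subset D$ induces an isomorphism in K-theory.
* **Connes' Thom isomorphism** [C]. For every continuous action of $\mathbb R^n$ on a C\*-algebra $A$, one has $K_i(A\rtimes\mathbb R^n)\cong K_{i+n}(A)$.

## 2. One cocycle for both sides

Consider the discrete group

$$
\Delta=\{(a,s)\in\Gamma\times G:\ s+N=\chi(a)\}.
$$

It contains $N=\{(1,m)\}$ as a central subgroup, and $\Delta/N=\Gamma$. An element $\gamma=(a,s)$ acts on $G$ by $\gamma x=x+s$, and on $T$ and $\hat T$ through $a$. Write $\lambda_\gamma=\lambda_a$ and $\hat\lambda_\gamma=\hat\lambda_a$.

**Lemma 1.** *There are lifts $\Lambda_\gamma:G\to U(H)$ of $\lambda_\gamma$ and $\hat\Lambda_\gamma:\hat T\to U(H)$ of $\hat\lambda_\gamma$, and a 2-cocycle $\omega:\Delta\times\Delta\to U(1)$, such that*

$$
\begin{aligned}
\Lambda_{\gamma\delta}(x)&=\omega(\gamma,\delta)\,\Lambda_\gamma(\delta x)\Lambda_\delta(x),\\
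\hat\Lambda_{\gamma\delta}(y)&=\omega(\gamma,\delta)\,\hat\Lambda_\gamma(\delta y)\hat\Lambda_\delta(y).
\end{aligned}\tag{3}
$$

*For $m\in N$ they satisfy $\Lambda_m=1$ and $\hat\Lambda_m(y)=\langle y,m\rangle^{-L}$. In particular, $\omega$ is normalised and equals $1$ on $N\times N$.*

*Proof.* For $\gamma=(a,s)$, choose a unitary $U$ representing $\hat\lambda_\gamma(0)$. By (1),

$$
\Lambda_\gamma(x)=k(\gamma x,\gamma0)\,U\,k(x,0)^*,\qquad
\hat\Lambda_\gamma(y)=k(\gamma0,\gamma y)^*\Lambda_\gamma(0)\,k(0,y)
$$

are lifts of $\lambda_\gamma$ and $\hat\lambda_\gamma$. Again by (1), there is a continuous $U(1)$-valued function $w_\gamma$ with

$$
\Lambda_\gamma(x)\,k(x,y)=w_\gamma(x,y)\,k(\gamma x,\gamma y)\,\hat\Lambda_\gamma(y).\tag{4}
$$

Replacing $x$ by $x+m$ multiplies both the left side and $k(\gamma x,\gamma y)$ by $\langle y+\hat\chi(a),m\rangle^L$. So $w_\gamma$ is a function on $T\times\hat T$. We first arrange that $w_\gamma=1$.

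Call a function *split* if it has the form $f(x)g(y)$. If such a $U(1)$-valued function is periodic in $x$, then so is $f$. Put

$$
W=C(T\times\hat T,U(1))/\{\text{split functions}\},
$$

written additively. Each class has a unique representative equal to $1$ on both axes. The axes are connected and generate $\pi_1(T\times\hat T)$. So this representative is $e^{i\varphi}$ for a unique continuous real function $\varphi$ vanishing on both axes. Hence $W$ is a real vector space.

Changing the lifts multiplies $w_\gamma$ by a split function. By (2), so does replacing $\gamma$ by $\gamma m$. Thus the class of $w_\gamma$ in $W$ depends only on $k$ and $a$; call it $[w_a]$. Applying (4) twice gives

$$
\Lambda_\gamma(\delta x)\Lambda_\delta(x)\,k(x,y)
=w_\gamma(\delta x,\delta y)\,w_\delta(x,y)\,
k(\gamma\delta x,\gamma\delta y)\,\hat\Lambda_\gamma(\delta y)\hat\Lambda_\delta(y).\tag{5}
$$

Therefore $[w_{ab}]=b^*[w_a]+[w_b]$. Let $h$ represent $|\Gamma|^{-1}\sum_a[w_a]$. Averaging over $a$ gives $[h]=b^*[h]+[w_b]$.

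Replace $k$ by $h^{-1}k$. This preserves (2) and changes $[w_b]$ to $[w_b]+b^*[h]-[h]=0$. Every $w_\gamma$ is now split, and we absorb its two factors into the lifts. Then (4) holds with $w_\gamma=1$. For $m\in N$ we use the lifts in the statement, which have $w_m=1$ by (2).

By (1), the first equation in (3) holds with some scalar function of $x$ in place of $\omega(\gamma,\delta)$. The second holds with some scalar function of $y$. Comparing (5) with (4) for $\gamma\delta$ shows that these two functions are equal. A function of $x$ that equals a function of $y$ is constant. This proves (3), and the cocycle identity for $\omega$ follows from associativity. ∎

## 3. The two algebras

The twisted group algebra $C^*(\Delta,\omega)$ is universal for unitaries $v_\gamma$ with $v_\gamma v_\delta=\omega(\gamma,\delta)v_{\gamma\delta}$. Put

$$
S=\mathcal K\otimes C^*(\Delta,\omega).
$$

Let $\hat G$ act on $S$ trivially on $\mathcal K$ and by

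$$
\theta_\xi(v_{(a,s)})=\langle\xi,s\rangle\,v_{(a,s)}.
$$

Also put $D=C_0(G,\mathcal K)\rtimes_\alpha\Delta$, where $(\alpha_\gamma F)(\gamma x)=\lambda_\gamma(x)[F(x)]$. The canonical unitaries of $B$, $\hat B$ and $D$ are all denoted by $u$.

**Lemma 2.** *There is an isomorphism $D\cong S\rtimes_\theta\hat G$. There is also a homomorphism $j:S\to\hat B$, given by (7) below, which is an isomorphism if $L=1$.*

*Proof.* Consider the unitary multipliers

$$
V_\gamma=u_\gamma\Lambda_\gamma^*\in M(D),\qquad
\hat V_\gamma=u_a\hat\Lambda_\gamma^*\in M(\hat B),\qquad\gamma=(a,s).\tag{6}
$$

By the definition of $\alpha$, conjugation by $V_\gamma$ is plain translation: $V_\gamma FV_\gamma^*=F\circ\gamma^{-1}$. Hence

$$
V_{\gamma\delta}\Lambda_{\gamma\delta}=u_\gamma u_\delta=V_\gamma V_\delta\,(\Lambda_\gamma\circ\delta)\,\Lambda_\delta ,
$$

and (3) gives $V_\gamma V_\delta=\omega(\gamma,\delta)V_{\gamma\delta}$. The same holds for the $\hat V_\gamma$.

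The substitution (6) is reversible. So $D$ is universal for a nondegenerate representation of $C_0(G,\mathcal K)=\mathcal K\otimes C^*(\hat G)$ together with an $\omega$-representation $V$ of $\Delta$ that implements translation. Write $e_\xi=\langle\xi,\cdot\rangle$ for the canonical unitaries of $C^*(\hat G)=C_0(G)$. Implementing translation means that $V$ commutes with $\mathcal K$ and that

$$
e_\xi V_{(a,s)}e_\xi^*=\langle\xi,s\rangle V_{(a,s)}.
$$

These are exactly the defining relations of $S\rtimes_\theta\hat G$. This proves the first claim.

The $\hat V_\gamma$ form an $\omega$-representation commuting with the constant functions $\mathcal K\subset C(\hat T,\mathcal K)$. So $Q\otimes v_\gamma\mapsto Q\hat V_\gamma$ defines a homomorphism $j:S\to\hat B$.

Since $\omega=1$ on $N\times N$, the algebra $S$ contains $\mathcal K\otimes C^*(N)$. We identify this with $C(\hat T,\mathcal K)$ by $v_m=\langle\cdot,m\rangle$. Choose $\gamma_a\in\Delta$ over each $a\in\Gamma$. Decomposing over the finitely many cosets of $N$, and over $\Gamma$, gives

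$$
S=\bigoplus_{a\in\Gamma}C(\hat T,\mathcal K)\,v_{\gamma_a},\qquad
\hat B=\bigoplus_{a\in\Gamma}C(\hat T,\mathcal K)\,\hat V_{\gamma_a}
$$

as vector spaces. By Lemma 1, $\hat V_m=\langle\cdot,m\rangle^L$. Therefore

$$
j\Big(\sum_af_a\,v_{\gamma_a}\Big)=\sum_af_a(L\,\cdot)\,\hat V_{\gamma_a}.\tag{7}
$$

For $L=1$ this map is bijective. ∎

**Lemma 3.** *$B$ is isomorphic to a full corner of $D$.*

*Proof.* Since $G/N$ is compact, there is a real $c\in C_c(G)$ with $\sum_{m\in N}c(x+m)^2=1$. Write $\gamma\mapsto a$ if $\gamma$ lies over $a$. Then $\sum_{\gamma\mapsto a}\alpha_\gamma(c)^2=1$ for each $a$. Define $\iota:B\to D$ and $p\in M(D)$ by

$$
\iota(fu_a)=\sum_{\gamma\mapsto a}c\,f\,u_\gamma\,c,\qquad p=\sum_{m\in N}c\,u_m\,c .
$$

The sums are finite because $c$ has compact support. The map $\iota$ preserves adjoints, and

$$
\iota(fu_a)\,\iota(gu_b)
=\sum_{\varepsilon\mapsto ab}c\,f\Big(\sum_{\gamma\mapsto a}\alpha_\gamma(c)^2\Big)\alpha_a(g)\,u_\varepsilon\,c
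=\iota\big(f\alpha_a(g)u_{ab}\big).
$$

So $\iota$ is a homomorphism. The same computation shows that $p$ is a projection and that $\iota(B)\subset pDp$.

*Injectivity.* If $\iota(\sum_a f_au_a)=0$, then the coefficient $cf_a\alpha_\gamma(c)$ of each $u_\gamma$ vanishes. Multiplying by $\alpha_\gamma(c)$ and summing over $\gamma\mapsto a$ gives $cf_a=0$. Since $f_a$ is periodic, $f_a=0$.

*Range.* For $F\in C_0(G,\mathcal K)$ and $\gamma\mapsto a$, expanding the product gives

$$
p\,Fu_\gamma\,p=\iota(fu_a),\qquad f=\sum_{m\in N}\alpha_m\big(cF\alpha_\gamma(c)\big).
$$

Here $f$ is periodic because $N$ acts by plain translation. These elements span a dense subspace of $pDp$, so $\iota(B)=pDp$.

*Fullness.* Let $\phi\in C_c(G)$ have support disjoint from all its nontrivial $N$-translates. Then $\phi u_m\phi=0$ for $m\neq0$, so

$$
\sum_{m\in N}\phi\,u_mpu_m^*\,\phi=\sum_{m\in N}\phi^2\alpha_m(c)^2=\phi^2,
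$$

with finitely many nonzero terms. The functions $\phi^2$ span $C_c(G)$. So a nondegenerate representation of $D$ that kills $p$ is zero, and $p$ is full. ∎

## 4. Proof of the theorem

By Lemmas 2 and 3, $B$ is a full corner of $S\rtimes_\theta\hat G$. Since $\hat G\cong\mathbb R^n$, Morita invariance and the Thom isomorphism give, for every $L$,

$$
K_i(B)\cong K_i(S\rtimes_\theta\hat G)\cong K_{i+n}(S).\tag{8}
$$

**(a)** For $L=1$, the map $j$ identifies $S$ with $\hat B$. This proves (a).

**(b)** Since $N$ is central, $v_{\gamma_a}v_mv_{\gamma_a}^*$ is a scalar multiple of $v_m$. Computing the scalar in the $\omega$-representation $\hat V$ gives $\langle L\hat\chi(a),m\rangle^{-1}$. So $v_{\gamma_a}$ implements translation by $L\hat\chi(a)$ on $C(\hat T,\mathcal K)\subset S$.

Write $\gamma_a\gamma_b=\gamma_{ab}m_{a,b}$ with $m_{a,b}\in N$. Then

$$
v_{\gamma_a}v_{\gamma_b}=v_{\gamma_{ab}}\psi_{a,b},\qquad
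\psi_{a,b}(y)=\frac{\omega(\gamma_a,\gamma_b)}{\omega(\gamma_{ab},m_{a,b})}\,\langle y,m_{a,b}\rangle .\tag{9}
$$

The $\hat V_{\gamma_a}$ satisfy the same relation with $\psi_{a,b}(Ly)$. Thus $S$ and $\hat B$ are the twisted crossed products described in (b), and (7) says that $j=\hat L^*$. Substituting (8) into the mapping cone sequence of $j$ gives the exact sequence.

**Symmetry.** The function $\langle\xi,x\rangle^Lk(x,\xi+N^\perp)^*$ is $N$-periodic in $x$ and lifts $\kappa^{-1}$. Replacing $\xi$ by $\xi+\nu$, with $\nu\in N^\perp$, multiplies it by $\langle\nu,x\rangle^L$. This is (2) with the two sides interchanged. So the interchanged triple also has order $L$, and the proof applies to it. ∎

## 5. Complements

### Comparison with Schneider's notation

This paragraph only matches our statements with those of [S]. Let $\sigma,\hat\sigma,u,\overline\lambda,\overline{\hat\lambda}$ be as in [S, §12], and take $\gamma_a=(a,\sigma(\chi(a)))$. The dictionary is

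$$
\begin{gathered}
k(x,y)=\langle y,\ x+\sigma(\,\cdot-x)-\sigma(\cdot)\rangle^L\,u(x,y),\\
\Lambda_{\gamma_a}(x)=\langle\hat\sigma(\hat\chi(a)),\gamma_ax\rangle^L\,\overline\lambda(a,x),\qquad
\hat\Lambda_{\gamma_a}(y)=\overline{\hat\lambda}(a,y).
\end{gathered}
$$

Under it, (4) is the equation defining his function $w$. In [S, §13] he normalises $w$ to be a cocycle, and defines the dual pair $(\hat L_*\hat E,\hat L_*\hat P)$ by replacing $Ly$ with $y$ in the multiplier of $\overline{\hat\lambda}$. This is the passage from $\psi_{a,b}(Ly)$ to $\psi_{a,b}(y)$ in (9). So, up to stabilisation, $S$ is the algebra of that pair and $j$ is his map $\hat L^*$.

### Locally compact abelian groups

Let $G$ be any second countable locally compact abelian group with a discrete cocompact subgroup $N$. A triple is *regular* [S, Definition 13.1] if the class of $a\mapsto[w_a]$ in $H^1(\Gamma,W)$ comes from $H^1(\Gamma,C(T\times\hat T,U(1)))$. The proof of Lemma 1 shows that every triple is regular for $(G,N)=(\mathbb R^n,\mathbb Z^n)$.

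**Proposition.** *For a regular triple of order $1$, the algebra $B$ is a full corner of a crossed product $\hat B\rtimes\hat G$, and $\hat B$ is a full corner of a crossed product $B\rtimes G$.*

*Proof.* Sections 2 and 3 used $G=\mathbb R^n$ only to make $w_\gamma=1$. For a regular triple we can instead rescale $k$ and the lifts so that $w_\gamma=w_a$ depends only on $a$ and satisfies $w_{ab}=(b^*w_a)\,w_b$ exactly. Then $w_1=1$, so the same lifts can be used on $N$. The factors $w$ cancel when (5) is compared with (4) for $\gamma\delta$. So Lemma 1 holds, and Lemmas 2 and 3 follow unchanged.

Interchanging the sides as in §4 replaces $[w_a]$ by $-[w_a]$, because $\langle\xi+t,x+s\rangle/\langle\xi,x\rangle$ is split for fixed $s$ and $t$. It therefore preserves regularity, which gives the second claim. ∎

### The action on the bundle

In [S], the action on the algebra comes from an action on a stabilised bundle, commuting with $\Gamma$ and having trivial Mackey obstruction. The same is true of $\theta$.

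Let $L=1$ and $\hat A=C(\hat T,\mathcal K)$. By (7), $\theta$ acts on $\hat A$ by translation and preserves each $\hat Au_a$. Let $A'\subset M_\Gamma(\hat B)$ consist of the matrices $(u_qf_{qr}u_r^*)_{q,r\in\Gamma}$ with $f_{qr}\in\hat A$. Thus $A'\cong C(\hat T,\mathcal K(H\otimes\ell^2\Gamma))$.

The permutation matrices $\rho_a$ of the right regular representation normalise $A'$ and induce the stabilised action $\hat\alpha\otimes\operatorname{Ad}\rho$. Moreover,

$$
M_\Gamma(\hat B)=\bigoplus_aA'\rho_a=A'\rtimes\Gamma .
$$

Applied entrywise, $\theta$ fixes each $\rho_a$, preserves $A'$ and translates its spectrum $\hat T$. It is therefore induced by a $\hat G$-action on the stabilised bundle that covers translation and commutes with $\Gamma$.

Finally, $\nu\in N^\perp$ acts on $A'$ by conjugation with the diagonal matrix $(\langle\nu,\chi(q)\rangle)_{q\in\Gamma}$. These matrices form a unitary representation of $N^\perp$, so the Mackey obstruction vanishes. By symmetry, the same holds for the $G$-action on the other side.
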